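# Failure and recovery of the strong mean-field limit for stochastic Cucker–Smale particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cucker–Smale particles whose communication weight is perturbed by a space-dependent common noise. The strong mean-field limit is known when the velocities are truncated in the noise term. We show that it is false without the truncation. There are even weights, bounded together with all their derivatives, and a compactly supported initial measure for which no subsequence of the empirical measures converges in probability. Conditional propagation of chaos then fails, and so does pathwise uniqueness for the limiting SPDE. If the noise weights need not be even, the SPDE can have no strong solution at all. Conversely, any positive amount of individual noise restores the strong limit, at rate $N^{-1/2}$, for all smooth weights.

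**Keywords:** mean-field limit, common noise, conditional propagation of chaos, strong solutions, Cucker–Smale model.

## 1 Introduction

### 1.1 Overview of the model.

In the Cucker–Smale model [6], each member of a flock turns its velocity towards those of the others, at a rate given by a weight $\psi$. Unreliable communication is modelled by replacing $\psi$ with $\psi+\sum_\alpha\phi_\alpha\dot\beta^\alpha$, where $\beta=(\beta^\alpha)$ is a countable family of independent Brownian motions. For $z=(\mathbf x,\mathbf v)\in\mathbb R^{2d}$, set

$$F[\mu](z)=\int\psi(\mathbf x-\mathbf x')(\mathbf v'-\mathbf v)\,d\mu(z'),\qquad F_\alpha[\mu](z)=\int\phi_\alpha(\mathbf x-\mathbf x')(\mathbf v'-\mathbf v)\,d\mu(z').$$

With independent individual noises $B^i$, the particles $Z^i=(X^i,V^i)$ obey

$$dX^i=V^idt,\qquad dV^i=F[\mu^N_t](Z^i)\,dt+\sum_\alpha F_\alpha[\mu^N_t](Z^i)\circ d\beta^\alpha+\sigma\,dB^i,\tag{1.1}$$

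where $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$. The expected limit is

$$d\mu+\big(\mathbf v\cdot\nabla_{\mathbf x}\mu+\nabla_{\mathbf v}\cdot(F[\mu]\mu)\big)dt+\sum_\alpha\nabla_{\mathbf v}\cdot(F_\alpha[\mu]\mu)\circ d\beta^\alpha=\tfrac{\sigma^2}2\Delta_{\mathbf v}\mu\,dt.\tag{1.2}$$

The *strong* mean-field limit asserts that $\mu^N$ converges on the original probability space, so that the common noise determines the macroscopic state. It holds for globally Lipschitz coefficients [5, 15], and for (1.1) when the perturbation does not depend on $\mathbf x$ [4]; see also [10]. Locally Lipschitz coefficients are usually handled through exponential moments [3, 8, 11], which the noise in (1.1) does not preserve.

Rosello [19] studied (1.1) for bounded Lipschitz weights and proved convergence in law along subsequences. He obtained the strong limit and conditional propagation of chaos for compactly supported data and $\sigma=0$, after replacing $\mathbf v'-\mathbf v$ in $F_\alpha$ by a bounded function of it. The strong limit was left open for the untruncated model, with or without individual noise. We show that the answer is negative without individual noise and positive with it.

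Non-uniqueness for McKean–Vlasov equations is known for specially constructed locally Lipschitz drifts [20] and for Hölder diffusion coefficients [2]. The first equation without a strong solution is due to Tsirelson [21]. Our example has smooth coefficients of Cucker–Smale form and a compactly supported datum. It rests on the fact that a particle of speed $V$ amplifies perturbations at rate $V^{2/3}$, which has two consequences.

First, each particle has moments of all orders, yet the support of the flock becomes unbounded in finite time. This is the loss of strong completeness that Li and Scheutzow [16] exhibited for another equation. Second, light and fast particles then amplify tiny perturbations and pass them to heavier and slower ones. The times needed at successive scales are summable, so the smallest scales affect the largest in finite time. This is the scenario that Lorenz [17] proposed for turbulent flows.

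### 1.2 Main results.

**Assumption 1** (Smooth weights). For every $s$, $\|\psi\|_{C^s}^2+\sum_\alpha\|\phi_\alpha\|_{C^s}^2<\infty$. The measure $\mu_0$ has moments of all orders.

A measure is *symmetric* if it is invariant under $z\mapsto-z$. Solutions and strong solutions of (1.2) are defined in Section 1.3. Convergence of $\mu^N$ in probability means weak convergence of $\mu^N_t$ in probability for every $t\in[0,T]$. We consider two kinds of initial data.

- **(R)** The $Z_0^i$ are i.i.d. with law $\mu_0$, independent of the noises.
- **(D)** We have $\sigma=0$, and the $\mu_0^N$ are deterministic, symmetric, supported in a fixed compact set, and converge to $\mu_0$.

**Theorem 1.** *Let $d\ge2$, $T>0$ and $\lambda\ge0$. There exist even weights with $\psi\ge\lambda$, and a symmetric compactly supported $\mu_0$, which satisfy Assumption 1 and have the following properties.*

1. *For $\sigma=0$, equation (1.2) has no symmetric strong solution on $[0,T]$.*
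2. *No subsequence of $(\mu^N)$ converges in probability, either under (D), or under (R) with $\sigma=0$ or $\sigma=\sigma_N\to0$.*
3. *For $\sigma=0$, equation (1.2) has two different solutions with the same datum $\mu_0$ and the same noise $\beta$.*

Under (R), conditional propagation of chaos means that for some $\beta$-measurable $\mu_t$,

$$\mathbb E\big[f(Z^1_t)g(Z^2_t)\,\big|\,\beta\big]\to\langle f,\mu_t\rangle\langle g,\mu_t\rangle\quad\text{in }L^1,\qquad f,g\in C_b,\ t\le T.$$

By exchangeability, this is equivalent to $\langle f,\mu^N_t\rangle\to\langle f,\mu_t\rangle$ in $L^2$. It therefore fails in the example. In particular, the truncation cannot be removed from Theorems 2 and 3 of [19].

Even weights conserve momentum. If we give up evenness of the $\phi_\alpha$, the symmetry restriction disappears.

**Theorem 2.** *Let $d\ge2$, $T>0$ and $\lambda\ge0$. There exist weights, with $\psi\ge\lambda$ even, and a compactly supported $\mu_0$, satisfying Assumption 1, such that (1.2) with $\sigma=0$ has solutions on $[0,T]$ but no strong solution.*

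In both examples $\sum_\alpha\|\phi_\alpha\|_{C^1}^2$ is bounded independently of $T$ and $\lambda$. They can thus be placed in the flocking regime $\min\psi>4\sum_\alpha\|\phi_\alpha\|^2_\infty$ of [19]. After a linear change of time, the noise can also be made arbitrarily small.

**Theorem 3.** *Let $d\ge1$, $T>0$ and $\sigma>0$. Under Assumption 1 and (R), $\mu^N$ converges in probability to a strong solution $\mu$ of (1.2), and conditional propagation of chaos holds. Moreover,*

$$\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \sup_{t\le T}\ \mathbb P\big(\|\mu^N_t-\mu_t\|>KN^{-1/2}\big)=0,$$

*where $\|\cdot\|$ is the weighted negative Sobolev norm of Section 4.*

Thus, for $d\ge2$, the strong mean-field limit holds throughout the class of Assumption 1 if and only if $\sigma\ne0$.

**Remark 1.1.** The counterexample has an atomic datum, and its weights are periodic in one direction. It says nothing about decaying weights, absolutely continuous data, or uniqueness in law.

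### 1.3 Itô form.

The Itô drift of the velocity in (1.1) is $G[\mu^N_t](Z^i)$, where

$$G[\mu](z)=F[\mu](z)+\frac12\sum_\alpha\int\phi_\alpha(\mathbf x-\mathbf x')\big(F_\alpha[\mu](z')-F_\alpha[\mu](z)\big)d\mu(z').$$

**Definition 1.1.** A *solution* of (1.2) is a weakly continuous adapted process of probability measures, starting from $\mu_0$, with $\mathbb E\sup_{t\le T}\int|z|^2d\mu_t<\infty$, such that for all $f\in C^2_c$,

$$\begin{aligned}d\langle f,\mu\rangle={}&\Big\langle\mathbf v\cdot\nabla_{\mathbf x}f+G[\mu]\cdot\nabla_{\mathbf v}f+\tfrac12\sum_\alpha F_\alpha[\mu]^{\otimes2}:\nabla^2_{\mathbf v}f+\tfrac{\sigma^2}2\Delta_{\mathbf v}f,\ \mu\Big\rangle dt\\&+\sum_\alpha\langle F_\alpha[\mu]\cdot\nabla_{\mathbf v}f,\mu\rangle\,d\beta^\alpha.\end{aligned}$$

It is *strong* if it is adapted to the completed filtration of $\beta$.

**Lemma 1.1.** *Under Assumption 1, consider (D), or (R) with $\sigma_N\to\sigma$. Then $(\mu^N)$ is tight in $C([0,T];\mathcal P_2)$. Every limit in probability of a subsequence has a version which is a strong solution of (1.2).*

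*Proof.* The coefficients have linear growth. As in [19, Propositions 2.1 and 2.2], the Burkholder–Davis–Gundy and Grönwall inequalities give

$$\mathbb E\sup_{t\le T}\int|z|^nd\mu^N_t\le C_n,\qquad\mathbb E\,W_2(\mu^N_t,\mu^N_s)^4\le C|t-s|^2.$$

These bounds imply tightness, and they pass to the limit.

By Itô's formula, $\mu^N$ satisfies the identity of Definition 1.1 up to a martingale of variance $O(1/N)$. Each integrand is the integral against $(\mu^N_t)^{\otimes3}$ of a continuous function of at most quadratic growth. It therefore converges in $L^2(dt\otimes\mathbb P)$, and the limit is a solution.

Under (D), this solution is clearly strong. Under (R), $\mu_t$ is a function of $\beta|_{[0,t]}$ and of the i.i.d. sequence $(Z^i_0,B^i)_i$. It is invariant under finite permutations of that sequence. By the Hewitt–Savage law it is a function of $\beta|_{[0,t]}$ alone. ∎

## 2 Estimates for fast particles

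Let $\mathbf e(x)=(\cos x,\sin x)$. Our example will reduce to one-dimensional equations of the form

$$dx=v\,dt,\qquad dv=(\gamma v+b_t)\,dt+v\,dW,\qquad dW=\sqrt{1-\varepsilon^2}\,\mathbf e(x)\cdot d\beta+\varepsilon\,d\tilde\beta.\tag{2.1}$$

Here $\beta$ is a planar Brownian motion, $\tilde\beta$ is an independent scalar one, $b$ is continuous and adapted, and $|\gamma|\le\lambda+1$. Note that $W$ is a standard Brownian motion.

Two solutions with the same $\varepsilon,\beta,\tilde\beta$, and with forcings $b,b'$, satisfy

$$d[v-v']=\Big((v-v')^2+4(1-\varepsilon^2)vv'\sin^2\tfrac{x-x'}2\Big)dt.\tag{2.2}$$

Given a large speed $V$ and a small $\delta>0$, put

$$J_V=(e^{-\delta}V,e^\delta V),\qquad\Lambda=(V/2)^{2/3},\qquad\xi=x-x',\qquad\eta=(v-v')/\Lambda.$$

In the *fast time* $\Lambda t$, the derivative of $\xi$ is $\eta$. The process $\eta$ has drift $\gamma\eta/\Lambda+(b-b')/\Lambda^2$ and variance rate

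$$A=\frac{\eta^2}\Lambda+16(1-\varepsilon^2)\frac{vv'}{V^2}\sin^2\frac\xi2.$$

If $v,v'\in J_V$, then $|\eta|\le2\Lambda^{1/2}$. If moreover $|\xi|\le\delta$ and $\varepsilon^2\le\delta$, then

$$A=4\xi^2\big(1+O(\delta)\big)+\eta^2/\Lambda.\tag{2.3}$$

We shall choose a small constant $\kappa$, then $\delta$ and $p$ small in terms of $\kappa$, then a large integer $r$. These four constants are universal. The speed $V$ is always large in terms of them and of $\lambda$.

### 2.1 A Lyapunov function.

By (2.3), small differences are governed by $\mathcal L_0=\eta\partial_\xi+2\xi^2\partial_\eta^2$. The instability of this random oscillator is classical [18], and so is the use of negative powers of a distance [1]. We need a Lyapunov function that is also close to a quadratic form.

**Lemma 2.1.** *For small $\kappa>0$ there is a function $q$ on $\mathbb R^2$, homogeneous of degree two and smooth away from $0$, such that*

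$$\xi^2\le q,\qquad q\asymp\xi^2+\eta^2,\qquad|\partial^2_\eta q-2|\le C\kappa,\qquad\mathcal L_0\log q\ge2\kappa.$$

*The constants, and the bounds on the derivatives of $q$, do not depend on $\kappa$.*

*Proof.* Put

$$Q=\xi^2+(\xi+\eta)^2,\qquad g=\Big(\frac{(\xi+\eta)^2-\xi^2}Q\Big)^2.$$

Direct computation gives $\mathcal L_0Q=2Q$ and $\mathcal L_0\log Q=2g$. It also gives $\mathcal L_0g=4$ on $\{g=0\}$. Both $g$ and $\mathcal L_0g$ are continuous and homogeneous of degree zero. Hence $2g+\kappa\mathcal L_0g\ge2\kappa$ for small $\kappa$. Take $q=Qe^{\kappa g}$. ∎

### 2.2 Growth of perturbations.

A well-chosen forcing $b-b'$ could stabilize a single pair of particles, and we shall have no control on the mean field. The next result shows that one forcing cannot stabilize many pairs at once.

Consider $r$ pairs $(x_i,v_i)$, $(x_i',v_i')$ of solutions of (2.1), with $\varepsilon^2\le\delta$. The two members of a pair share their noises, and different pairs have independent noises. All unprimed particles have the forcing $b$, and all primed ones have the forcing $b'$. Let $\bar\xi,\bar\eta$ be the averages over $i$, and set

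$$\tilde\xi_i=\xi_i-\bar\xi,\qquad\tilde\eta_i=\eta_i-\bar\eta,\qquad S=\sum_{i=1}^rq(\tilde\xi_i,\tilde\eta_i).$$

**Proposition 2.1** (Amplification). *Let $s$ be a stopping time with $S_s>0$. Let $\theta$ be the first time after $s$ at which one of the speeds is outside $J_V$ or some $|\xi_i|\ge\delta$. Whatever $b$ and $b'$ are,*

$$\mathbb P(\theta>s+t\mid\mathcal F_s)\le(Cr\Lambda/S_s)^p\,e^{-p\kappa\Lambda t}.$$

*Proof.* We work in fast time, before $\theta$. In this proof $C$ is an absolute constant, and $C_\lambda$ depends on $\lambda$ only.

Write $q_i,\pi_i,d_i$ for the values of $q,\partial_\eta q,\partial^2_\eta q$ at $(\tilde\xi_i,\tilde\eta_i)$. Itô's formula applies to $q$ by mollification. At the origin it assigns to $d_i$ a fixed value, which still satisfies $|d_i-2|\le C\kappa$.

The forcings cancel in the centred variables. So the drift $\mathcal D$ and the variance rate $\mathcal V$ of $S$ satisfy

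$$\mathcal D\ge\sum_i\tilde\eta_i(\partial_\xi q)_i+\frac12\Big(1-\frac2r\Big)\sum_id_iA_i-\frac{C_\lambda}\Lambda S,\qquad\mathcal V=\sum_iA_i(\pi_i-\bar\pi)^2.$$

Since $\sum_i\tilde\xi_i=0$ and $d_i\ge1$, the Cauchy–Schwarz inequality gives

$$\begin{aligned}\sum_id_i\xi_i^2&=\sum_id_i\tilde\xi_i^2+2\bar\xi\sum_i(d_i-2)\tilde\xi_i+\bar\xi^2\sum_id_i\\&\ge\sum_id_i\tilde\xi_i^2+\frac r2\bar\xi^2-C\kappa^2S.\end{aligned}$$

Also $\sum_i\eta_i^2\ge r\bar\eta^2$. With $\Theta=\bar\xi^2+\bar\eta^2/\Lambda$, formula (2.3) yields

$$\mathcal D\ge\sum_i(\mathcal L_0q)_i+\frac r4\Theta-\Big(C\big(\kappa^2+\delta+r^{-1}\big)+\frac{C_\lambda}\Lambda\Big)S.$$

In the other direction, (2.3) gives $A_i\le4\tilde\xi_i^2+C(\delta+\Lambda^{-1})S+C\Theta/\delta$. Moreover $\sum_i\pi_i^2\le CS$ and $|\bar\pi|\le C\sqrt{S/r}$. Hence

$$\mathcal V\le4\sum_i\tilde\xi_i^2\pi_i^2+C\big(\delta+r^{-1/2}+\Lambda^{-1}\big)S^2+C\Theta S/\delta.$$

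Because $q_i\le S$, Lemma 2.1 gives

$$\frac1S\sum_i(\mathcal L_0q)_i-\frac2{S^2}\sum_i\tilde\xi_i^2\pi_i^2\ \ge\ \frac1S\sum_iq_i(\mathcal L_0\log q)_i\ \ge\ 2\kappa.$$

Combining these bounds,

$$\frac{\mathcal D}S-\frac{1+p}2\frac{\mathcal V}{S^2}\ge2\kappa-C\big(\kappa^2+\delta+p+r^{-1/2}\big)-\frac{C_\lambda}\Lambda+\Big(\frac r4-\frac C\delta\Big)\frac\Theta S.$$

With the constants chosen in the announced order, the right-hand side is at least $\kappa$. In the original time, $e^{p\kappa\Lambda t}S_{s+t}^{-p}$ is therefore a positive local supermartingale until $\theta$. Since $S\le Cr\Lambda$ before $\theta$, the result follows. ∎

From now on, constants may depend on $\kappa,\delta,p,r$ and $\lambda$.

### 2.3 Decorrelation of two particles.

**Proposition 2.2.** *Consider two solutions of (2.1) with $\varepsilon=0$ and the same $b$ and $\beta$. Put*

$$\rho=\min\big(1,\ |\mathbf e(x)-\mathbf e(x')|+|v-v'|\big).$$

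*Suppose that at time $s$ both speeds lie in $J_V$ and $\rho_s>0$. Let $\theta$ be the first later time at which one speed leaves $J_V$. For $t\in[s,s+1]$,*

$$\mathbb E\big[\rho_{t\wedge\theta}^{-p}\,\big|\,\mathcal F_s\big]\le C\Lambda\rho_s^{-p},\tag{2.4}$$

$$\mathbb E\Big[\Big|\int_s^{t\wedge\theta}\cos(x-x')\,du\Big|\ \Big|\ \mathcal F_s\Big]\le C\Lambda^{-1/4}\Big(1+\log\frac1{\rho_s}\Big).\tag{2.5}$$

*Proof.* We view $\xi$ modulo $2\pi$ and condition on $\mathcal F_s$. Integrals are taken in fast time over the stopped interval, whose length is at most $\Lambda$. The drift of $f(\xi,\eta)$ is

$$\mathcal Lf=\eta\partial_\xi f+\tfrac12A\partial_\eta^2f+\gamma\Lambda^{-1}\eta\partial_\eta f,\qquad c\sin^2(\xi/2)\le A\le C.$$

Let $\chi$ be a smooth cutoff supported in $\{|\xi|+|\eta|\le\delta\}$ and equal to $1$ on a neighbourhood $U$ of the origin. By (2.3) and Lemma 2.1, on $U\setminus\{0\}$ we have $\mathcal L\log q\ge\kappa$ and, for small $p$, $\mathcal Lq^{-p/2}\le0$. Thus $\mathcal L(\chi q^{-p/2})\le C$ away from the origin, which is therefore not reached. Since

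$$\rho^{-p}\le C(1+\chi q^{-p/2})\le C\Lambda^p\rho^{-p},$$

we obtain (2.4).

For (2.5), put $\varpi=(1+\eta^2)^{-3/2}$. We apply Itô's formula to four functions.

- For $f=(1+\eta^2)^{1/2}$, we have $f\le C\Lambda^{1/2}$ and $\mathcal Lf=\frac12A\varpi+O(\Lambda^{-1/2})$. Hence $\mathbb E\int A\varpi\le C\Lambda^{1/2}$.

- For the bounded function $f=\eta(1+\eta^2)^{-5/2}\sin\xi$, we have
$$\mathcal Lf\ge\frac{\eta^2}{1+\eta^2}\varpi-CA\varpi-\frac C\Lambda.$$
Since $A+\eta^2/(1+\eta^2)\ge c$ outside $U$, we get $\mathbb E\int\varpi\mathbf 1_{U^c}\le C\Lambda^{1/2}$.

- For $f=\chi\log q$, we have $f\le C$ and $\mathcal Lf\ge\kappa\mathbf 1_U-C\varpi\mathbf 1_{U^c}$. Its initial value is at least $-C\log(2\Lambda/\rho_s)$. Together with the previous bound, this gives
$$\mathbb E\int\varpi\le C\big(\Lambda^{1/2}+\log(1/\rho_s)\big).$$

- Let $K\ge1$, $g_1(u)=\big(1-(1+u^2)^{-2}\big)/u$ and $f=K^{-1}g_1(\eta/K)\sin\xi$. Then $f$ is bounded, its martingale part has variance rate $O(K^{-4})$, and
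$$|\mathcal Lf-\cos\xi|\le K^3\varpi+CK^{-3}+C/\Lambda.$$

The last item gives

$$\mathbb E\Big|\int\cos\xi\Big|\le C\big(1+\Lambda K^{-3}+\Lambda^{1/2}K^{-2}\big)+K^3\,\mathbb E\int\varpi.$$

Choose $K=\Lambda^{1/12}$, and divide by $\Lambda$ to return to the original time. ∎

## 3 Failure of the strong mean-field convergence

We take $d=2$, since additional coordinates can be left inert. Positions are written $(x,y)$ and velocities $(v,w)$. For the non-existence statements we may assume $T\le1$. An integer $k_0$ will be chosen large. Constants do not depend on it, and $o(1)$ refers to $k_0\to\infty$.

### 3.1 Construction of the coefficients.

For $k\ge k_0$, set

$$\Lambda_k=(e^k/2)^{2/3},\qquad n_k=\lceil\exp(\Lambda_kk^{-4})\rceil,\qquad\varepsilon_k=\exp(-\Lambda_kk^{-3}).$$

The measure $\mu_0$ consists of a *leader*, at rest at the origin, and of countably many *followers*. A follower is indexed by $j=(i,k,l)$. Here $i\le r$ is its *line*, $k\ge k_0$ is its *generation*, and $1\le l\le n_k$. It has mass $\varepsilon_j:=\varepsilon_k$, position $(l/n_k,y_j)$ and velocity $(e^{k_0},0)$. The total mass $m=\sum_j\varepsilon_j$ satisfies $me^{k_0}=o(1)$.

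For Theorem 1, we add the mirror images of the followers under $z\mapsto-z$. In both theorems the leader carries the remaining mass $m_0\ge1/2$.

Choose smooth functions $\zeta_1,\dots,\zeta_r$ with disjoint supports in $(1,3/2)$, such that $\zeta_i=1$ on an interval $I_i$. Inside $I_i$, give each follower of line $i$ and generation $k$ its own interval of length $c2^{-k}/n_k$, these intervals being disjoint. Let $y_j$ be the centre of this interval. Let $0\le\chi_j\le1$ be a bump function supported in it, with

$$\chi_j(y_j)=1,\qquad\|\chi_j\|_{C^s}\le C_s(2^kn_k)^s.$$

Since $\varepsilon_k\le(n_k/2)^{-k}$, the series $\sum_j\varepsilon_j^2\|\chi_j\|^2_{C^s}$ converges for every $s$. In particular $\omega=(1-\sum_j\varepsilon_j^2\chi_j^2)^{1/2}$ is smooth.

The common noise consists of a planar Brownian motion $\beta^i$ for each line and a scalar Brownian motion $\tilde\beta^j$ for each follower. For $y\ge0$, their weights are respectively

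$$-m_0^{-1}\zeta_i(y)\,\omega(y)\,\mathbf e(x)\qquad\text{and}\qquad-m_0^{-1}\varepsilon_j\chi_j(y).$$

For Theorem 1 we extend them to $y<0$ as even functions of $(x,y)$. For Theorem 2 we extend them by zero.

Finally, $\psi\ge\lambda$ is a smooth even function of $y$, equal to $\lambda+1$ for $|y|\le1/2$ and to $\lambda$ for $|y|\ge1$. Assumption 1 holds.

### 3.2 Reduction to the atoms.

**Lemma 3.1.** *Let $\mu$ be a solution of (1.2) with $\sigma=0$. In the setting of Theorem 1, assume that it is symmetric. Then the atoms keep their masses and their $y$-coordinates. The positions and velocities of the followers relative to the leader satisfy*

$$\begin{gathered}dx_j=v_j\,dt,\qquad dv_j=(\gamma v_j+\bar v)\,dt+v_j\,dW_j,\qquad\bar v=\sum_j\varepsilon_jv_j,\\dW_j=\sqrt{1-\varepsilon_j^2}\,\mathbf e(x_j)\cdot d\beta^i+\varepsilon_j\,d\tilde\beta^j,\qquad\gamma=\tfrac12-\lambda-m.\end{gathered}\tag{3.1}$$

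*Proof.* The second components of $G[\mu]$ and of $(F_\alpha[\mu])_\alpha$ are bounded by $C(|w|+\int|w'|d\mu)$. Testing the equation with $w^2$, after truncation, and using Grönwall's lemma gives $\int w^2d\mu_t=0$.

Let $Z$ be the characteristic issued from an atom $z$, that is, the solution of the Itô equation with coefficients $G[\mu_t]$ and $F_\alpha[\mu_t]$. These coefficients are locally Lipschitz and of linear growth. So $Z$ is global, and it keeps its $y$-coordinate.

Take $f\in C_c^\infty$ equal to $1$ near $0$, and put $f_\epsilon=f(\cdot/\epsilon)$. Apply Itô's formula to $\langle f_\epsilon(\cdot-Z_t),\mu_t\rangle$. This is justified by the product rule for tensor products and by density in $C^2$. Only differences between the coefficients at $z'$ and at $Z_t$ appear, once against $\nabla f_\epsilon$ and twice against $\nabla^2f_\epsilon$. The integrands are thus bounded by an almost surely finite constant times

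$$\mu_t\big(0<|z'-Z_t|\le C\epsilon\big).$$

Letting $\epsilon\to0$ gives $\mu_t(\{Z_t\})=\mu_0(\{z\})$. The characteristics have distinct $y$-coordinates, and their masses add up to one. Hence they carry $\mu_t$.

A follower feels noise only through its interaction with the leader. The leader feels no noise: in Theorem 1 it stays at rest by symmetry, and in Theorem 2 the weights vanish for $y<0$. The noise acting on follower $j$ is therefore $v_j\,dW_j$, with Itô correction $v_j/2$. In the relative velocity, the constant part $\lambda$ of $\psi$ contributes $-\lambda v_j$. The remaining part contributes $\bar v-mv_j$. ∎

Each $(x_j,v_j)$ is a measurable function of $\mu_t$. So a strong solution $\mu$ yields a solution of (3.1) that is adapted to the common noise. We shall prove that no such solution exists. Solutions of (3.1) are always understood to satisfy $\mathbb E\sup_t\sum_j\varepsilon_jv_j^2<\infty$.

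For any solution of (3.1), we have $\|\bar v_t\|_{L^8}\le m\sup_j\|v_j(t)\|_{L^8}$. Grönwall's lemma, after stopping when $|\bar v|$ is large, gives $\sup_j\|v_j(t)\|_{L^8}\le Ce^{k_0}$. It follows that

$$\|\bar v_t-\bar v_s\|_{L^8}\le Cme^{k_0}|t-s|^{1/2}.$$

By Kolmogorov's criterion, the event

$$\Omega_0=\Big\{\sup_{[0,T]}|\bar v|<1,\quad|\bar v_t-\bar v_s|\le\tfrac12|t-s|^{1/4}\ \text{ for all }s,t\le T\Big\}$$

has probability $1-o(1)$.

### 3.3 Explosion of the support.

Define

$$s_{k_0}=0,\qquad s_{k+1}=s_k+k^{-5},\qquad T_*=\lim_ks_k,\qquad t_k=\sum_{l\ge k}l^{-2}.$$

For large $k_0$ we have $T_*+t_{k_0}<T$.

**Proposition 3.1** (Fast followers). *For any solution of (3.1), the following holds with probability $1-o(1)$. For every $i\le r$ and every $k\ge k_0$, some follower $j$ of line $i$ and generation $k$ satisfies $|\log v_j(s_k)-k|\le\delta/2$.*

*Proof.* Fix a line $i$. Let $\theta_0$ be the first time at which $|\bar v|\ge1$. For $a\in[0,1]$, let $(x^a,v^a)$ be the test particle that solves (2.1) with $\varepsilon=0$, noise $\beta^i$ and forcing $b_t=\bar v_{t\wedge\theta_0}$, and starts from $(a,e^{k_0})$. We take a version that is jointly measurable in $a$, and we write $W^a$ for its Brownian motion.

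*Step 1: selection of test particles.* Let $\ell(t)$ be the piecewise linear function with $\ell(s_k)=k$. Cut $[s_k,s_{k+1}]$ into $k^5$ steps of length $h=k^{-10}$. On each step $\ell$ increases by $\sqrt h$.

We define decreasing random subsets of $[0,1]$, starting from the whole interval. Let $E$ be the set at the beginning of a step $[s,s+h]$, and put $V=e^{\ell(s)}$. The next set is

$$E'=\Big\{a\in E:\ v^a\in J_V\text{ on }[s,s+h],\quad|\log v^a_{s+h}-\ell(s+h)|\le\sqrt h\Big\}.$$

By construction, $|\log v^a_s-\ell(s)|\le2\sqrt h$ on $E$.

Let $\rho(a,a')$ be the distance of Proposition 2.2, and set $\mathcal E=\iint_{E\times E}\rho_s^{-p}\,da\,da'$. Define $\mathcal E'$ in the same way from $E'$ at time $s+h$. Initially $\mathcal E\le C$, because $p<1$. Call the step *good* if

$$|E'|\ge c_1|E|\qquad\text{and}\qquad\mathcal E'\le e^k\mathcal E,$$

where $c_1\in(0,1)$ is fixed below.

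Suppose that all previous steps were good. There are at most $k^6$ of them, so $|E|\ge c_1^{k^6}$ and $\mathcal E\le Ce^{k^7}$. By Jensen's inequality,

$$|E|^{-2}\iint_{E\times E}\log(1/\rho_s)\le Ck^7.\tag{3.2}$$

We now condition on $\mathcal F_s$. By (2.4), the bound on $\mathcal E'$ fails with probability at most $C\Lambda_ke^{-k}$.

As long as $v^a\in J_V$, the process $\log v^a-W^a$ has bounded derivative. The event

$$N_a=\Big\{\sup_{s\le t\le s+h}|W^a_t-W^a_s|>\delta/2\Big\}$$

has probability at most $e^{-k}$. Outside it, $v^a$ stays in $J_V$ during the step.

Fix a nonzero smooth function $0\le f\le1$ supported in $[-\frac12,\frac12]$. For $a\in E$, put

$$c_a=\frac{\ell(s+h)-\log v_s^a}{\sqrt h}\in[-1,3],\qquad Y_a=f\Big(\frac{W^a_{s+h}-W^a_s}{\sqrt h}-c_a\Big).$$

Then $\mathbf 1_{E'}(a)\ge Y_a-\mathbf 1_{N_a}$. Moreover $\mathbb EY_a\ge3c_1$ for a universal constant $c_1>0$.

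To bound covariances, rescale the step to $[0,1]$. The bracket of the two rescaled Brownian motions is

$$R_t=h^{-1}\int_s^{s+th}\cos(x^a-x^{a'})\,du.$$

Represent $Y_a$ by the solution $u_a$ of the backward heat equation with terminal value $f(\cdot-c_a)$. Then

$$\operatorname{Cov}(Y_a,Y_{a'})=\mathbb E\int_0^1\partial u_a\,\partial u_{a'}\,dR.$$

The product $\partial u_a\,\partial u_{a'}$ is bounded, and its drift is $\partial^2u_a\,\partial^2u_{a'}\,dR$. Integrating by parts, and using $|\dot R|\le1$ and (2.5), we find

$$|\operatorname{Cov}(Y_a,Y_{a'})|\le C\sup_t\mathbb E|R_t|\le Ch^{-1}\Lambda_k^{-1/4}\big(1+\log(1/\rho_s)\big)+Ce^{-k}.$$

By (3.2), the average of $Y_a$ over $E$ has variance at most $Ck^{17}e^{-k/6}$. We apply Chebyshev's inequality to this average, and Markov's inequality to the average of $\mathbf 1_{N_a}$. The step is then good with conditional probability at least $1-e^{-k/7}$.

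Since $\sum_{k\ge k_0}k^5e^{-k/7}=o(1)$, all steps are good with probability $1-o(1)$.

*Step 2: approximation by followers.* The case $k=k_0$ of the proposition is trivial. Fix $k>k_0$, and associate with $a\in(0,1]$ the follower $j=(i,k,\lceil an_k\rceil)$. Put $\Lambda(t)=\Lambda_l$ on $[s_l,s_{l+1})$, and

$$U^a=(x^a-x_j)^2+\Lambda(t)^{-2}(v^a-v_j)^2+\varepsilon_k^2.$$

Let $\theta^a$ be the minimum of $\theta_0$ and of the first time at which $|v^a|\ge e^{\ell(t)+1}$. The variance rate of $v^a-v_j$ is at most

$$C(v^a-v_j)^2+C(v^a)^2\big((x^a-x_j)^2+\varepsilon_k^2\big).$$

Before $\theta^a$ we have $(v^a)^2\le C\Lambda(t)^3$, so the drift of $U^a$ is at most $C\Lambda(t)U^a$. The jumps of $U^a$ are nonpositive. Since $\int_0^{s_k}\Lambda(t)\,dt\le C\Lambda_kk^{-5}$, we obtain

$$\mathbb E\,U^a_{s_k\wedge\theta^a}\le2n_k^{-2}\exp(C\Lambda_kk^{-5})\le n_k^{-1}.$$

Thus $\int_0^1U^a_{s_k\wedge\theta^a}\,da\le n_k^{-1/2}$, except with probability $n_k^{-1/2}$. These probabilities sum to $o(1)$.

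Suppose that this bound holds, that $\Omega_0$ holds, and that all steps are good. The set selected at time $s_k$ has measure at least $c_1^{k^6}$, and $\theta^a\ge s_k$ on it. It therefore contains a point $a$ with

$$|v^a-v_j|^2(s_k)\le\Lambda_k^2\,c_1^{-k^6}n_k^{-1/2}\le1.$$

Since $|\log v^a(s_k)-k|\le2k^{-5}$, the follower $j$ has the required speed. ∎

### 3.4 The cascade.

**Proposition 3.2.** *For $k_0$ large enough, no solution of (3.1) on $[0,T]$ is adapted to the common noise.*

*Proof.* Suppose that such a solution exists. It is then a non-anticipating measurable function of the noise.

Fix $n>k_0$. For each follower $j$ of generation $n$, replace the increments of $\tilde\beta^j$ after time $T_*$ by those of a new independent Brownian motion. Applying the same function to the modified noise gives a second solution $(x_j',v_j')$. The two solutions coincide on $[0,T_*]$.

Put $D=\bar v-\bar v'$. A measurable function of countably many independent variables can be approximated in probability by functions of finitely many of them. Consequently,

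$$\sup_{[0,T]}|D|\longrightarrow0\quad\text{in probability as }n\to\infty.\tag{3.3}$$

We shall contradict this.

*Step 1: the detectors.* For each $i$ and $k$, call *detector* the first follower of line $i$ and generation $k$ with $|\log v_j(s_k)-k|\le\delta/2$. If there is none, take the first follower of that line and generation. This choice is $\mathcal F_{s_k}$-measurable.

Let $\Gamma$ be the event on which the following hold:

- $\Omega_0$ holds for both solutions;
- for every $k$, the speeds of the $r$ detectors of generation $k$ stay in $J_{e^k}$ on $[s_k,T_*+t_k]$, in both solutions.

This time interval has length $O(1/k)$. On $\Omega_0$, the process $\log v_j-W_j$ has bounded derivative while $v_j\in J_{e^k}$. Proposition 3.1 and the Gaussian tail bound give

$$\mathbb P(\Gamma^c)\le o(1)+C\sum_{k\ge k_0}e^{-ck}=o(1),$$

uniformly in $n$.

From now on all integrals and martingales start at $T_*$. We have $dD=(\gamma+m)D\,dt+dM$, where $M$ is a local martingale. The coefficient of $d\tilde\beta^j$ in $dM$ is $\varepsilon_j^2(v_j-v_j')$ if $j$ is not of generation $n$. It is $\varepsilon_n^2v_j$ if $j$ is of generation $n$. Define

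$$H_k=\big\{[M]_{T_*+t_k}\ge\varepsilon_k^6\big\}.$$

On $\Gamma$, a detector of generation $n$ contributes at least $\varepsilon_n^4t_ne^{2n-2\delta}$ to $[M]_{T_*+t_n}$. Hence $\Gamma\subset H_n$. We claim that for $k_0\le k<n$,

$$\mathbb P\big((\Gamma\cap H_{k+1})\setminus H_k\big)\le C\varepsilon_{k+1}^6+e^{-k}.\tag{3.4}$$

We use two consequences of optional stopping, valid for any continuous local martingale $L$ starting from zero:

$$\mathbb P\big(\sup|L|\le u,\ [L]\ge u'\big)\le\frac{u^2}{u'},\qquad\mathbb P\big(\sup|L|\ge u,\ [L]\le u'\big)\le\frac{u'}{u^2}.\tag{3.5}$$

*Step 2: the mean field perturbs the detectors.* Put $a=\varepsilon_{k+1}^3$, and work on the interval $[T_*,T_*+t_{k+1}]$ and on the event $\Gamma\cap H_{k+1}$. In this step we discard three events, each of probability at most $Ca^2$.

We have $[M]\ge a^2$ and $\sup|M|\le C\sup|D|$. By (3.5), we may assume that

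$$\sup|D|\ge a^2.\tag{3.6}$$

On $\Gamma$, the $\frac14$-Hölder seminorm of $D$ is at most one, and $D_{T_*}=0$. So $D$ has a constant sign, and $|D|\ge a^2/2$, on a subinterval of length $a^8/16$. The primitive $P_t=\int_{T_*}^tD$ therefore satisfies $\|P\|_{L^2}\ge ca^{14}$.

Let $u_i$ be the difference between the two velocities of the detector of line $i$ and generation $k$. Then

$$u_i=\gamma\int u_i+P+M_i,$$

where the $M_i$ are orthogonal local martingales. The speeds are positive, so (2.2) gives $\|u_1\|_{L^2}^2\le[M_1]$. Hence

$$ca^{14}\le C[M_1]^{1/2}+\sup|M_1|.$$

By the second inequality in (3.5), we may assume that $[M_1]\ge a^{30}$.

The forcing cancels in the difference of two detectors:

$$u_1-u_2=\gamma\int(u_1-u_2)+M_1-M_2,\qquad[M_1-M_2]\ge a^{30}.$$

By the first inequality in (3.5), we may assume that $\sup|u_1-u_2|\ge a^{16}$.

Let $S$ be the quantity of Section 2.2 for these $r$ detectors, with $V=e^k$. We have shown that $S$ reaches $ca^{32}\Lambda_k^{-2}\ge a^{33}$ by time $T_*+t_{k+1}$.

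*Step 3: the detectors perturb the mean field.* Apply Proposition 2.1 at the first time at which $S\ge a^{33}$, for the duration $k^{-2}=t_k-t_{k+1}$. We have $\log a^{-33}\le200\Lambda_kk^{-3}$. So the exceptional probability is at most

$$(C\Lambda_k)^p\exp\big(200p\Lambda_kk^{-3}-p\kappa\Lambda_kk^{-2}\big)\le e^{-k}.$$

On $\Gamma$ the speeds stay in $J_{e^k}$. Outside the exceptional event, some detector $j$ of generation $k$ therefore satisfies $|x_j-x_j'|\ge\delta$ by time $T_*+t_k$. By the Cauchy–Schwarz inequality,

$$[M]_{T_*+t_k}\ge\varepsilon_k^4\int_{T_*}^{T_*+t_k}(v_j-v_j')^2dt\ge\varepsilon_k^4\delta^2\ge\varepsilon_k^6.$$

This proves (3.4).

*Step 4: conclusion.* Summing (3.4) over $k$ gives $\mathbb P(H_{k_0})=1-o(1)$, uniformly in $n$. The argument that gave (3.6) then shows that, for a fixed large $k_0$,

$$\mathbb P\Big(\sup_{[0,T]}|D|\ge\varepsilon_{k_0}^6\Big)\ge\frac12\qquad\text{for every }n>k_0.$$

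This contradicts (3.3). ∎

### 3.5 Proof of Theorems 1 and 2.

Lemma 3.1 and Proposition 3.2 give part 1 of Theorem 1, and the absence of strong solutions in Theorem 2.

For part 2 of Theorem 1, suppose that a subsequence of $(\mu^N)$ converges in probability to $\mu$. By Lemma 1.1, $\mu$ is a strong solution with $\sigma=0$. Since the weights are even, the map $(Z_0^i,B^i)_i\mapsto(-Z^i_0,-B^i)_i$ reflects the particle system while leaving $\beta$ unchanged.

Under (D), $\mu^N$ is therefore symmetric, and so is $\mu$. Under (R), this map preserves the law of the data. The reflected empirical measures thus converge in probability to the same function $\mu$ of $\beta$, and $\mu$ is again symmetric. Both cases contradict part 1.

For part 3 we follow the argument of Gyöngy and Krylov [9]. Under (D), the sequence $(\mu^N)$ is tight in $C([0,T];\mathcal P_2)$ but is not Cauchy in probability. Along two suitable subsequences, $(\mu^N,\mu^{N'},\beta)$ therefore converges in law to a triple $(\mu,\mu',\beta)$ with $\mathbb P(\mu\ne\mu')>0$. Skorokhod's representation and the passage to the limit in Lemma 1.1 show that $\mu$ and $\mu'$ both solve (1.2), in the filtration generated by the triple.

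The same compactness argument, under (R), gives the existence of solutions in Theorem 2. ∎

## 4 Strong mean-field convergence with individual noise

We now prove Theorem 3. Girsanov's theorem is known to give uniqueness when the interaction is confined to the drift [13]. Here the coefficient of the common noise also depends on the measure. We use a generalized coupling, in the spirit of [12, 14]: a feedback force removes the instability of Section 2, and Girsanov's theorem accounts for its cost.

### 4.1 Properties of the coefficients.

Put $n=d+2$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $\|\cdot\|$ be the Hilbert norm dual to

$$\Big(\sum_{|\iota|\le n}\int|\partial^\iota f|^2\langle z\rangle^{-2n}dz\Big)^{1/2}.$$

The Sobolev embedding in $\mathbb R^{2d}$ gives

$$\|\delta_z\|\le C\langle z\rangle^n,\qquad\|\delta_z-\delta_{z'}\|\le C(\langle z\rangle+\langle z'\rangle)^n|z-z'|.\tag{4.1}$$

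Functions whose derivatives of order at most $n$ are $O(\langle z\rangle)$ are admissible test functions. The coefficients $G$ and $F_\alpha$ are affine in $\mathbf v$. So if $\mu$ and $\nu$ have first moments at most $R$, Assumption 1 gives

$$\begin{aligned}&|G[\nu](z')-G[\mu](z)|^2+\sum_\alpha|F_\alpha[\nu](z')-F_\alpha[\mu](z)|^2\\&\qquad\le C_R\Big(|\mathbf v'-\mathbf v|^2+\langle z\rangle^2|\mathbf x'-\mathbf x|^2+\langle z\rangle^2\|\nu-\mu\|^2\Big).\end{aligned}\tag{4.2}$$

We also need a standard self-normalized inequality; see [7] for the method.

**Lemma 4.1.** *Let $U_1,\dots,U_N$ be i.i.d. square-integrable vectors in a Hilbert space, and put*

$$\mathcal R=\frac{\|\sum_i(U_i-\mathbb EU_i)\|^2}{\sum_i(\|U_i\|^2+\mathbb E\|U_i\|^2)}.$$

*Then $\mathbb Ee^{\mathcal R/8}\le\sqrt2$.*

*Proof.* Let $U_i'$ be independent copies of the $U_i$. The function $(u,s)\mapsto\|u\|^2/s$ is convex. So $\mathcal R$ is at most the expectation over $U'$ of

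$$\frac{2\,\|\sum_i(U_i-U_i')\|^2}{\sum_i\|U_i-U_i'\|^2}.$$

By symmetry we may insert independent random signs in the numerator. If $\sum_i\|u_i\|^2=1$ and $g$ is a standard Gaussian vector in the span of the $u_i$, then

$$\mathbb E\exp\Big(\tfrac14\Big\|\sum_i\pm u_i\Big\|^2\Big)=\mathbb E\exp\Big(\tfrac1{\sqrt2}\sum_i\pm\langle g,u_i\rangle\Big)\le\mathbb E\exp\Big(\tfrac14\sum_i\langle g,u_i\rangle^2\Big)\le\sqrt2.$$

The last step is Jensen's inequality with weights $\|u_i\|^2$. ∎

### 4.2 Proof of the strong convergence.

*Step 1: a reference process.* For $h>0$, let $t_h=h\lfloor t/h\rfloor$. By induction on the intervals of length $h$, we solve

$$\begin{gathered}dX=V\,dt,\qquad dV=G[\nu_{t_h}](Z)\,dt+\sum_\alpha F_\alpha[\nu_{t_h}](Z)\,d\beta^\alpha+\sigma\,dB,\\\nu_t=\nu^h_t=\operatorname{Law}(Z_t\mid\beta),\end{gathered}\tag{4.3}$$

with $Z_0$ of law $\mu_0$. The process $\nu$ is adapted to $\beta$. By linear growth, $\sup_{t\le T}|Z_t|$ has moments of all orders, uniformly in $h$. By (4.1), $\mathbb E\|\nu_t-\nu_{t_h}\|^2\le Ch$.

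*Step 2: the feedback.* Let $\bar Z^i$ solve the stochastic equation in (4.3), for this given $\nu$, with datum $Z_0^i$, noise $B^i$, and the additional force

$$u^i=-\langle Z^i\rangle^2(\bar X^i-X^i)\,\mathbf 1_{t<\tau}.$$

Let $\bar\mu^N$ be the empirical measure of the $\bar Z^i$. Define

$$Y_i=\langle Z^i\rangle^2|\bar X^i-X^i|^2+|\bar V^i-V^i|^2,\qquad\Upsilon=\frac1N\sum_i\big(\langle Z^i\rangle^{2n}Y_i+Y_i^{n+1}\big).$$

The stopping time $\tau$ is the first time at which

$$\Upsilon\ge1\qquad\text{or}\qquad\int\langle z\rangle^{2n+2}d(\mu^N_t+\nu_t)\ge R.$$

Put $\Delta_t=\|\mu^N_t-\nu_{t_h}\|$. Before $\tau$ we have $\Delta\le C_R$.

In $dY_i$, the force $u^i$ cancels exactly the transport term $2\langle Z^i\rangle^2(\bar X^i-X^i)\cdot(\bar V^i-V^i)$. Before $\tau$, the drift and diffusion coefficients of $\log\langle Z^i\rangle$ are bounded by $C_R$. By (4.2), the drift of $Y_i$ is therefore at most $C_R(Y_i+\langle Z^i\rangle^2\Delta^2)$. Its variance rate is at most $Y_i$ times such a bound.

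Itô's formula and Young's inequality show that $y(t)=\mathbb E\Upsilon_{t\wedge\tau}$ satisfies

$$y(t)\le C_R\int_0^t\Big(y(s)+\mathbb E\big[\Delta_s^2\mathbf 1_{s<\tau}\big]\Big)ds.\tag{4.4}$$

Moreover, (4.1) and the definition of $u^i$ give

$$\|\mu^N_t-\bar\mu^N_t\|^2\le C\Upsilon_t,\qquad\sum_i|u^i_t|^2\le N\Upsilon_t\mathbf 1_{t<\tau}.\tag{4.5}$$

*Step 3: the cost of the feedback.* The forces $u^i$ are bounded. By Girsanov's theorem, there is an equivalent probability $\mathbb Q$ under which $\beta$ and the processes $B^i+\sigma^{-1}\int u^i\,dt$ are independent Brownian motions, independent of the initial data. Under $\mathbb Q$, and given $\beta$, the $\bar Z^i_t$ are i.i.d. with law $\nu_t$.

By (4.5), the relative entropy of $\mathbb P$ with respect to $\mathbb Q$ on $\mathcal F_t$ is at most $\frac N{2\sigma^2}\int_0^ty$. Apply Lemma 4.1 under $\mathbb Q$, conditionally on $\beta$, to $U_i=\delta_{\bar Z^i_t}$. The entropy inequality gives

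$$\mathbb E_{\mathbb P}\,\mathcal R\le8\Big(1+\frac N{2\sigma^2}\int_0^ty\Big).$$

On $\{t<\tau\}$ the denominator of $\mathcal R$ is at most $C_RN$. Hence

$$\mathbb E\big[\|\bar\mu^N_t-\nu_t\|^2\mathbf 1_{t<\tau}\big]\le C_R\Big(\frac1N+\int_0^ty\Big).$$

Together with (4.5) and Step 1, this gives

$$\mathbb E\big[\Delta_t^2\mathbf 1_{t<\tau}\big]\le C_R\Big(y(t)+\int_0^ty+\frac1N+h\Big).$$

Inserting this in (4.4) and using Grönwall's lemma, we obtain

$$y(t)+\mathbb E\big[\|\mu^N_t-\nu_t\|^2\mathbf 1_{t<\tau}\big]\le C_R\Big(\frac1N+h\Big).$$

*Step 4: conclusion.* The moment bounds give $\mathbb P(\tau\le T)\le C/R+y(T)$. Therefore, for all $\epsilon>0$ and $t\le T$,

$$\mathbb P\big(\|\mu^N_t-\nu^h_t\|>\epsilon\big)\le\frac CR+C_R\Big(\frac1N+h\Big)\big(1+\epsilon^{-2}\big).\tag{4.6}$$

It follows that $\mu^N_t$, as $N\to\infty$, and $\nu^h_t$, as $h\to0$, converge in probability to a common limit $\mu_t$. By the moment bounds, $\mu_t$ is a probability measure and the convergence is also weak. Lemma 1.1 shows that $\mu$ is a strong solution of (1.2). Conditional propagation of chaos follows by exchangeability.

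Finally, let $N\to\infty$ in (4.6) to bound $\|\mu_t-\nu^h_t\|$. Combine that bound with (4.6) for $h=1/N$ and $\epsilon=K/(2\sqrt N)$. This gives

$$\limsup_{N\to\infty}\ \sup_{t\le T}\ \mathbb P\big(\|\mu^N_t-\mu_t\|>KN^{-1/2}\big)\le\frac CR+\frac{C_R}{K^2}.$$

Let $K\to\infty$, and then $R\to\infty$. ∎

## References

[1] P. Baxendale, D. Stroock. Large deviations and stochastic flows of diffeomorphisms. *Probab. Theory Related Fields* 80 (1988).

[2] M. Bergerhausen, P. Nikolaev, D. J. Prömel. Non-uniqueness for McKean–Vlasov SDEs with Hölder diffusion coefficients. arXiv:2610.15017.

[3] F. Bolley, J. A. Cañizo, J. A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. *Math. Models Methods Appl. Sci.* 21 (2011).

[4] Y.-P. Choi, S. Salem. Cucker–Smale flocking particles with multiplicative noises: stochastic mean-field limit and phase transition. *Kinet. Relat. Models* 12 (2019).

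[5] M. Coghi, F. Flandoli. Propagation of chaos for interacting particles subject to environmental noise. *Ann. Appl. Probab.* 26 (2016).

[6] F. Cucker, S. Smale. Emergent behavior in flocks. *IEEE Trans. Automat. Control* 52 (2007).

[7] V. de la Peña, T. L. Lai, Q.-M. Shao. *Self-Normalized Processes*. Springer, 2009.

[8] X. Erny. Well-posedness and propagation of chaos for McKean–Vlasov equations with jumps and locally Lipschitz coefficients. arXiv:2102.06472.

[9] I. Gyöngy, N. Krylov. Existence of strong solutions for Itô's stochastic equations via approximations. *Probab. Theory Related Fields* 105 (1996).

[10] S.-Y. Ha, J. Jung, M. Röckner. Collective stochastic dynamics of the Cucker–Smale ensemble under uncertain communication. arXiv:1903.07771.

[11] S.-Y. Ha, X. Wang. Weak stability and random mean-field limit of the phase-spatially extended kinetic Cucker–Smale model. arXiv:2607.23906.

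[12] M. Hairer, J. Mattingly, M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).

[13] W. Hammersley, D. Šiška, Ł. Szpruch. Weak existence and uniqueness for McKean–Vlasov SDEs with common noise. *Ann. Probab.* 49 (2021).

[14] A. Kulik, M. Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. *Ann. Probab.* 48 (2020).

[15] T. Kurtz, J. Xiong. Particle representations for a class of nonlinear SPDEs. *Stochastic Process. Appl.* 83 (1999).

[16] X.-M. Li, M. Scheutzow. Lack of strong completeness for stochastic flows. *Ann. Probab.* 39 (2011).

[17] E. Lorenz. The predictability of a flow which possesses many scales of motion. *Tellus* 21 (1969).

[18] M. Pinsky, V. Wihstutz. Lyapunov exponents of nilpotent Itô systems. *Stochastics* 25 (1988).

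[19] A. Rosello. Weak and strong mean-field limits for stochastic Cucker–Smale particle systems. arXiv:1905.02499.

[20] M. Scheutzow. Uniqueness and non-uniqueness of solutions of Vlasov–McKean equations. *J. Austral. Math. Soc. Ser. A* 43 (1987).

[21] B. Tsirelson. An example of a stochastic differential equation having no strong solution. *Theory Probab. Appl.* 20 (1975).
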